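\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}

\numberwithin{equation}{section}

\begin{document}

\title[Finiteness of number systems over orders]{A short proof of the finiteness theorem for number systems over orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be an order, let $p\in\OO[x]$ be monic, and let $\FF$ be a bounded fundamental domain for the lattice $\OO$. Peth\H{o} and Thuswaldner proved that, under two conditions on $\FF$ near the origin, the number system with basis $p(x+\alpha)$ and digits defined by $\FF$ has the finiteness property whenever $\alpha$ is relatively close to a large positive integer. We give a short self-contained proof that works for arbitrary orders. One norm inequality replaces the study of the neighbors of $\FF$ and the induction over additive generators on which the earlier proofs rest. If $0$ is an interior point of $\FF$ and $\OO$ lies in a number field, the same argument applies to every $\alpha$ all of whose conjugates are large.
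\end{abstract}

\maketitle

\section{Introduction}

In this note we give a simple proof of the main theorem of Peth\H{o} and Thuswaldner~\cite[Theorem~4.1]{PT} on number systems over orders of number fields. The proof also covers the extension of this theorem to general orders due to Evertse, Gy\H{o}ry, Peth\H{o}, and Thuswaldner~\cite[Theorem~4.1]{EGPT}. (Results of these two papers are numbered as in their arXiv versions.)

Let $p\in\Z[x]$ be monic and let $\DD=\{0,1,\ldots,|p(0)|-1\}$. The \emph{canonical number system} $(p,\DD)$ has the \emph{finiteness property} if every residue class of $\Z[x]$ modulo $p$ contains a polynomial with coefficients in $\DD$. Kov\'acs~\cite{Kovacs} showed that for irreducible $p$ the shifted polynomial $p(x+m)$ gives rise to such a system for all large $m$, and Peth\H{o}~\cite{Petho} noticed that irreducibility is not needed. The reason is that the constant term of $p(x+m)$ outgrows the other coefficients. Sufficient conditions of this ``dominant'' type were given, among others, by Akiyama and Rao~\cite{AR} and by Scheicher and Thuswaldner~\cite{ST}.

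Peth\H{o} and Thuswaldner replaced $\Z$ by an order $\OO$ of a number field, and the canonical digits by the set $D_\FF=p(0)\FF\cap\OO$, where $\FF$ is a fundamental domain for $\OO$. Their theorem, stated in full as Corollary~\ref{cor:PT} below, carries the result of Kov\'acs over to this setting. Its proof has four stages. A connectedness argument shows that the \emph{neighbors} of $\FF$ in the tiling $\FF+\OO$ generate $\OO$ \cite[Lemma~2.6]{PT}. The finiteness property is then reduced to the assertion that adding a neighbor preserves representability \cite[Lemma~3.2]{PT}. The carries of such an addition are controlled under three inclusion conditions \cite[Theorem~3.1]{PT}. Finally, these conditions are verified for $p(x+\alpha)$, using the local finiteness of the tiling and estimates in coordinates. The simplest proof known to us is that of Evertse {\it et al.}~\cite{EGPT}. It streamlines the last stage by means of an algebra norm and a cone, and takes over the first three stages from~\cite{PT}.

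Our point is that the neighbors are not needed. They serve to keep the carries in a fixed finite set throughout the computation, and for this reason a polynomial has to be built up by adding one neighbor at a time. However, it is enough that the carries are \emph{eventually} small, and this holds for every polynomial by the triangle inequality. Thus the generation lemma, the reduction to additions, the inclusion conditions involving neighbors, and the local finiteness argument all disappear. The whole proof consists of a recurrence for the carries (Lemma~\ref{lem:carry}), the observation that this recurrence dies out (Theorem~\ref{th:crit}), and the limit $m^{-n}p(mx+\alpha)\to(x+1)^n$, where $n=\deg p$ (Lemma~\ref{lem:limit}). Together they give Theorem~\ref{th:main}. No result from the literature is used.

The individual ingredients have precedents. For canonical digits our recurrence is the \emph{shift radix system} of Akiyama {\it et al.}~\cite{ABBPT}, which in this context goes back to Brunotte~\cite{Brunotte}; a version over commutative rings is in Scheicher {\it et al.}~\cite[Section~3]{SSTW}. Bounding the orbits of such a system by contraction is standard, see {\it e.g.}~\cite[Section~3.1]{KT}. The last step, in which the carries are confined first to $\{0,1\}$ and then to $\{0\}$, is the closing argument in the proof of \cite[Theorem~3.1]{PT}. The algebra norm and the cone are taken from~\cite{EGPT}, and Lemma~\ref{lem:limit} is a variant of \cite[Lemma~4.4]{EGPT}. What we contribute is the shortcut that results from combining them.

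The last two sections are not needed for the main theorem. In Section~\ref{sec:neg} we read off the failure of the finiteness property for $p(x-m)$ from the same two lemmas. In Section~\ref{sec:fields} we treat shifts all of whose conjugates are large, a case left open in \cite[Remark~6.4]{PT}.

\section{Number systems over orders and their carries}

By an \emph{order} we mean a commutative ring $\OO$ with $1$ whose additive group is free of finite rank $k\ge1$. It is a lattice in the real algebra $V=\OO\otimes_\Z\R$, and we identify $\R$ with $\R\cdot1\subset V$. Fix a norm on $V$ with $\|\xi\zeta\|\le\|\xi\|\,\|\zeta\|$, for instance an operator norm of the map $\zeta\mapsto\xi\zeta$, and put $B_\varepsilon=\{\xi\in V:\|\xi\|<\varepsilon\}$. Note that $\|1\|\ge1$. The invertible elements of $V$ form an open set on which inversion is continuous. An element of $\OO$ is invertible in $V$ if and only if it is not a zero divisor. Monic polynomials are assumed to be nonconstant, as there is nothing to represent modulo $1$.

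\begin{definition}[{\it cf.}~\cite{PT,EGPT}]
Let $p\in\OO[x]$ be monic with $p(0)$ invertible in $V$, and let $\DD\ni0$ be a set of representatives of $\OO/p(0)\OO$. Then $(p,\DD)$ is called a \emph{generalized number system} (GNS). A polynomial $a\in\OO[x]$ is \emph{representable} if it is congruent modulo $p$ to a polynomial with coefficients in $\DD$. If every $a\in\OO[x]$ is representable, $(p,\DD)$ has the \emph{finiteness property}.
\end{definition}

Throughout, $\FF\subset V$ is a bounded \emph{fundamental domain} with $0\in\FF$. Thus
\begin{equation}\label{eq:fd}
\hbox{for each $\xi\in V$ there is exactly one $z\in\OO$ with $\xi+z\in\FF$.}
\end{equation}
In a pair $(p,D_\FF)$ the digit set is always formed from the constant term of the polynomial in question, that is,
\[
D_\FF=p(0)\FF\cap\OO .
\]
If $p(0)$ is invertible in $V$, then \eqref{eq:fd} with $\xi=c/p(0)$ shows that each $c\in\OO$ is congruent modulo $p(0)$ to exactly one element of $D_\FF$. Hence $(p,D_\FF)$ is a GNS.

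\begin{definition}[Admissible domain]
A \emph{cone} is a set $C\subset V$ that contains $0$ and is closed under addition and under multiplication by positive reals. We call $\FF$ \emph{$C$-admissible} if for some $\varepsilon>0$
\begin{equation}\label{eq:adm}
B_\varepsilon\subset\FF\cup(\FF-1)\qquad\hbox{and}\qquad B_\varepsilon\cap C\subset\FF .
\end{equation}
\end{definition}

\begin{ex}\label{ex:cones}
The hypotheses used in the literature correspond to the following cones, each of which has $1$ as an interior point.
\begin{description}
\item[\it A half space] Identify $V$ with $\R^k$ by means of a $\Z$-basis $\omega_1=1,\omega_2,\ldots,\omega_k$ of $\OO$, so that $1=\mathbf{e}_1=(1,0,\ldots,0)$. Let $H=\{\xi\in\R^k:\xi_1\ge0\}$ and write ${\rm int}_+$ for the interior relative to $H$. In \cite{PT} it is assumed that $\mathbf{0}\in{\rm int}(\FF\cup(\FF-\mathbf{e}_1))$ and $\mathbf{0}\in{\rm int}_+(\FF)$. This says precisely that $\FF$ is $H$-admissible.

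\item[\it A thin cone] In \cite{EGPT} it is assumed that $B_\varepsilon\subset\FF\cup(\FF-1)$ and that $\xi\in\FF$ whenever $\|\xi-\lambda\|<\varepsilon\lambda$ for some $\lambda\in(0,\varepsilon)$. We may suppose that $\varepsilon\le\frac12$. The set
\[
C=\{0\}\cup\{\xi\in V:\|\xi-\lambda\|<\varepsilon\lambda\hbox{ for some }\lambda>0\}
\]
is a cone. Since $\|\xi-\lambda\|<\varepsilon\lambda$ implies $\lambda<2\|\xi\|$, we have $B_{\varepsilon/2}\cap C\subset\FF$, and $\FF$ is $C$-admissible.

\item[\it The whole space] $\FF$ is $V$-admissible if and only if $0\in{\rm int}(\FF)$.
\end{description}
\end{ex}

To represent $a$ we have to find a polynomial $q$ such that all coefficients of $a+qp$ are digits. There is always a unique formal power series that does this.

\begin{lemma}\label{lem:carry}
Let $(p,D_\FF)$ be a GNS with $p=\sum_{j=0}^np_jx^j$, and put $r_j=p_j/p_0$. For each $a\in\OO[x]$ there is exactly one $q=\sum_{t\ge0}q_tx^t\in\OO[[x]]$ such that all coefficients of $a+qp$ lie in $D_\FF$, and $a$ is representable if and only if $q$ is a polynomial. Setting $q_t=0$ for $t<0$ and $s_t=r_1q_{t-1}+\cdots+r_nq_{t-n}$, we have
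\begin{equation}\label{eq:rec}
s_t+q_t\in\FF\qquad(t>\deg a).
\end{equation}
\end{lemma}

\begin{proof}
Write $a=\sum a_tx^t$. The coefficient of $x^t$ in $a+qp$ is $p_0(a_t/p_0+s_t+q_t)\in\OO$. It lies in $D_\FF$ if and only if $a_t/p_0+s_t+q_t\in\FF$. By \eqref{eq:fd}, exactly one $q_t\in\OO$ achieves this once $q_0,\ldots,q_{t-1}$ are given. This proves existence, uniqueness, and \eqref{eq:rec}. The assertion on representability follows from uniqueness, because $0\in D_\FF$.
\end{proof}

We call $q_0,q_1,\ldots$ the \emph{carries} of $a$.

\section{A dominant condition for the finiteness property}

The carries vanish eventually if the quotients $p_j/p_0$ are small and point in the right direction.

\begin{theorem}\label{th:crit}
Let $C$ be a cone, let $\FF$ be $C$-admissible with $\varepsilon$ as in \eqref{eq:adm}, and put $R=\sup_{\xi\in\FF}\|\xi\|$. Let $(p,D_\FF)$ be a GNS with $p=\sum_{j=0}^np_jx^j$, and assume that the quotients $r_j=p_j/p_0$ satisfy
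\begin{itemize}
\item[(i)] $\rho:=\|r_1\|+\cdots+\|r_n\|<\varepsilon/(R+\varepsilon)$,
\item[(ii)] $r_1,\ldots,r_n\in C$.
\end{itemize}
Then $(p,D_\FF)$ has the finiteness property.
\end{theorem}

\begin{proof}
Let $a\in\OO[x]$, and let $q_t$ and $s_t$ be as in Lemma~\ref{lem:carry}. By \eqref{eq:rec},
\begin{equation}\label{eq:contr}
\|q_t\|\le R+\|s_t\|\le R+\rho\max_{1\le j\le n}\|q_{t-j}\|\qquad(t>\deg a).
\end{equation}
Since $\rho<1$, the carries are bounded: by induction, any $M\ge R/(1-\rho)$ that bounds $\|q_t\|$ for $t\le\deg a$ does so for all $t$. Thus $L=\limsup\|q_t\|$ is finite, and \eqref{eq:contr} gives $L\le R+\rho L$. Using (i) we obtain
\[
\limsup_{t\to\infty}\|s_t\|\le\rho L\le\frac{\rho R}{1-\rho}<\varepsilon .
\]
Hence there is $T>\deg a$ such that $s_t\in B_\varepsilon$ for all $t\ge T$.

For $t\ge T$ the first inclusion in \eqref{eq:adm} shows that $s_t\in\FF$ or $s_t+1\in\FF$. By \eqref{eq:rec} and the uniqueness in \eqref{eq:fd} this means that $q_t\in\{0,1\}$. Therefore, for $t\ge T+n$, the element $s_t$ is a (possibly empty) sum of some of the $r_j$, and lies in $C$ by (ii). The second inclusion in \eqref{eq:adm} now gives $s_t\in\FF$, that is, $q_t=0$. Thus $q$ is a polynomial and $a$ is representable.
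\end{proof}

\begin{rem}
For $\OO=\Z$, $\FF=[0,1)$, and nonnegative coefficients, condition (i) with $\varepsilon=R=1$ reads $2(p_1+\cdots+p_n)<p_0$. The criteria of \cite{AR}, \cite{ST}, and \cite[Theorem~3.1]{PT} do not need the factor $2$. So Theorem~\ref{th:crit} bypasses these criteria but does not contain them. The constant plays no role below, since $\rho$ will tend to $0$.
\end{rem}

\section{The finiteness property for large shifts}

We now come to the main theorem. In view of Example~\ref{ex:cones} the following formulation contains \cite[Theorem~4.1]{EGPT}. The original statement from \cite{PT} is Corollary~\ref{cor:PT}.

\begin{theorem}\label{th:main}
Let $\OO$ be an order and let $p\in\OO[x]$ be monic. Suppose that the bounded fundamental domain $\FF$ is $C$-admissible for a cone $C$ with $1\in{\rm int}(C)$. Then there is $\eta>0$ such that $(p(x+\alpha),D_\FF)$ is a GNS with finiteness property for each $\alpha\in\OO$ that satisfies $\|\alpha/m-1\|<\eta$ for some real $m>1/\eta$.
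\end{theorem}

For the proof we need one limit. Write $p=\sum_{i=0}^np_ix^i$ with $p_n=1$, and $p(x+\alpha)=\sum_{j=0}^np_j(\alpha)x^j$. Put $r_j(\alpha)=p_j(\alpha)/p_0(\alpha)$ whenever $p_0(\alpha)$ is invertible in $V$.

\begin{lemma}\label{lem:limit}
Let $\alpha,\mu\in V$ with $\mu$ invertible. If $(\mu^{-1},\alpha/\mu)$ is sufficiently close to $(0,1)$, then $p_0(\alpha)$ is invertible. As $(\mu^{-1},\alpha/\mu)\to(0,1)$ we have
\[
\mu^jr_j(\alpha)\to\binom nj\quad\hbox{and hence}\quad r_j(\alpha)\to0\qquad(1\le j\le n).
\]
\end{lemma}

\begin{proof}
We have
\[
\sum_{j=0}^n\mu^{j-n}p_j(\alpha)x^j=\mu^{-n}p(\mu x+\alpha)=\sum_{i=0}^np_i\,(\mu^{-1})^{n-i}(x+\alpha/\mu)^i,
\]
and the right hand side tends coefficientwise to $(x+1)^n$. So $\mu^{j-n}p_j(\alpha)\to\binom nj$. In particular, $\mu^{-n}p_0(\alpha)$ tends to $1$ and is eventually invertible. Dividing by it gives the result.
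\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{lem:limit} with $\mu=m$. For small $\eta$ the pair $(p(x+\alpha),D_\FF)$ is a GNS, and it satisfies condition (i) of Theorem~\ref{th:crit} because $r_j(\alpha)\to0$. The positive reals $\binom nj$ are interior points of $C$. Hence, for small $\eta$, we have $m^jr_j(\alpha)\in C$ and thus $r_j(\alpha)\in C$ for $1\le j\le n$. This is condition (ii), and Theorem~\ref{th:crit} applies.
\end{proof}

\begin{cor}[{Peth\H{o} and Thuswaldner \cite[Theorem~4.1]{PT}}]\label{cor:PT}
Let $\OO$ be an order in a number field, with $\Z$-basis $\omega_1=1,\omega_2,\ldots,\omega_k$, and let $p\in\OO[x]$ be monic. Let $\FF$ be a bounded fundamental domain for $\Z^k$ in $\R^k$ with
\[
\mathbf{0}\in{\rm int}(\FF\cup(\FF-\mathbf{e}_1))\qquad\hbox{and}\qquad\mathbf{0}\in{\rm int}_+(\FF).
\]
Then, for some $\eta>0$, the pair $(p(x+\alpha),D_\FF)$ has the finiteness property for all $\alpha=m_1\omega_1+\cdots+m_k\omega_k\in\OO$ with $\max\{1,|m_2|,\ldots,|m_k|\}<\eta m_1$.
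\end{cor}

\begin{proof}
We have $m_1>1/\eta$ and $\|\alpha/m_1-1\|\le\eta(\|\omega_2\|+\cdots+\|\omega_k\|)$. So for small $\eta$ Theorem~\ref{th:main} applies with $m=m_1$ and the half space $C=H$ of Example~\ref{ex:cones}.
\end{proof}

If $0\in{\rm int}(\FF)$, the direction of $\alpha$ does not matter.

\begin{cor}\label{cor:int}
Let $\OO$ be an order, let $p\in\OO[x]$ be monic, and suppose that $0\in{\rm int}(\FF)$. Then there is $\delta>0$ such that $(p(x+\alpha),D_\FF)$ and $(p(x)+\alpha,D_\FF)$ are GNS with finiteness property for each $\alpha\in\OO$ that is invertible in $V$ with $\|\alpha^{-1}\|<\delta$.
\end{cor}

\begin{proof}
We use Theorem~\ref{th:crit} with $C=V$, so that only (i) has to be checked. For $p(x+\alpha)$ apply Lemma~\ref{lem:limit} with $\mu=\alpha$. The constant term $\alpha(1+p_0\alpha^{-1})$ of $p(x)+\alpha$ is invertible if $\alpha^{-1}$ is small, and the quotients $p_j\alpha^{-1}(1+p_0\alpha^{-1})^{-1}$ tend to $0$ with $\alpha^{-1}$.
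\end{proof}

\begin{rem}
If $m$ is real, $|m|\to\infty$, and $\alpha/m\to1$, then $\alpha^{-1}=m^{-1}(\alpha/m)^{-1}\to0$. Thus Corollary~\ref{cor:int} contains \cite[Corollaries~4.3 and~4.6]{PT} and \cite[Theorem~4.5]{EGPT}.
\end{rem}

\section{Shifts without finiteness property}\label{sec:neg}

For shifts in the negative direction we obtain a version of \cite[Theorem~5.2]{PT} (see also \cite[Section~5]{EGPT}). As in \cite{PT}, the obstruction is that the value of the basis at $x=1$ is a digit.

\begin{theorem}\label{th:neg}
Let $\OO$ be an order, let $p\in\OO[x]$ be monic, and let $C$ be a cone with $1\in{\rm int}(C)$. Suppose that $1-\xi\in\FF$ for all sufficiently small nonzero $\xi\in C$. Then $(p(x-m),D_\FF)$ is a GNS without finiteness property for all large integers $m$.
\end{theorem}

\begin{proof}
Put $P(x)=p(x-m)$ and apply Lemma~\ref{lem:limit} with $\alpha=\mu=-m$. For large $m$ the element $P(0)$ is invertible, and $\xi=-\sum_{j=1}^nr_j(-m)$ satisfies $m\xi\to n$. Hence $\xi$ is a small nonzero element of $C$, so that $P(1)/P(0)=1-\xi\in\FF$ and $P(1)\in D_\FF$. The polynomial $a=(P(1)-P(x))/(1-x)\in\OO[x]$ satisfies
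\[
a+(1+x+x^2+\cdots)P=P(1)(1+x+x^2+\cdots).
\]
So all carries of $a$ equal $1$, and $a$ is not representable by Lemma~\ref{lem:carry}.
\end{proof}

\begin{rem}
With $C=\{0\}\cup\{\xi:\xi_1>0\}$ the hypothesis says that $\FF$ contains all points near $\mathbf{e}_1$ whose first coordinate is less than $1$. This is what the proof of \cite[Theorem~5.2]{PT} uses, although the hypothesis is stated there for the closure $\overline{\FF}$. A condition on the closure is not sufficient. Indeed, for $\OO=\Z$ the fundamental domain $([-\frac12,\frac12)\cap\Q)\cup([0,1)\setminus\Q)$ has closure $[-\frac12,1]$, but it defines the same digit sets as $[-\frac12,\frac12)$, to which Corollary~\ref{cor:int} applies.
\end{rem}

\section{Number systems in relative extensions}\label{sec:fields}

With a view to relative power integral bases, Peth\H{o} and Thuswaldner \cite[Remark~6.4]{PT} raised the problem of passing from large rational shifts to all shifts $\alpha\in\OO$ whose conjugates are large. By Theorem~\ref{th:neg} this is impossible for canonical digits. Under the condition $0\in{\rm int}(\FF)$, which they impose in their result on power integral bases \cite[Theorem~6.2]{PT}, it is a special case of Corollary~\ref{cor:int}.

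\begin{cor}
Let $\OO$ be an order in a number field $\K$, let $p\in\OO[x]$ be monic, and suppose that $0\in{\rm int}(\FF)$. There is $M>0$ such that $(p(x+\alpha),D_\FF)$ is a GNS with finiteness property whenever all conjugates of $\alpha\in\OO$ have modulus greater than $M$. For such $\alpha$ and any root $\vartheta$ of $p$, each element of $\OO[\vartheta]$ is a finite sum $\sum_jd_j(\vartheta-\alpha)^j$ with $d_j\in p(\alpha)\FF\cap\OO$.
\end{cor}

\begin{proof}
Extend the embeddings $\xi\mapsto\xi^{(i)}$ of $\K$ into $\mathbb{C}$ to $V$ by $\R$-linearity, and choose the norm $\|\xi\|=\max_i|\xi^{(i)}|$. Then $\|\alpha^{-1}\|=1/\min_i|\alpha^{(i)}|$, and Corollary~\ref{cor:int} gives the first assertion with $M=1/\delta$. The second follows by substituting $x=\vartheta-\alpha$, since this is a root of $p(x+\alpha)$ and $\OO[\vartheta]=\OO[\vartheta-\alpha]$.
\end{proof}

\end{document}
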